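\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,esint,enumitem}
\usepackage{hyperref}
\calclayout

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\Rn}{\mathbb{R}^{n+1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{coroll}{Corollary}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The Painlev\'e problem for elliptic operators]{The Painlev\'e problem for elliptic operators in divergence form}
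\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the compact subsets of $\Rn$, $n\geq 2$, which are removable for the Lipschitz solutions of $\Div(A\nabla u)=0$, where $A$ is a real uniformly elliptic matrix with Dini mean oscillation. They are the sets that support no non-zero measure with bounded Jones--Wolff potential, and so they do not depend on $A$. More precisely, the Lipschitz capacity of the operator is comparable to the Lipschitz harmonic capacity. If $A$ is also periodic, the comparison holds at all scales, with constants independent of the period. The sufficient condition for removability remains valid for measurable coefficients which satisfy a pointwise Dini condition at $\HH^n$-almost every point of the set. The Dini condition is sharp: for every non-Dini modulus of continuity we construct a matrix with that modulus for which a purely unrectifiable set of finite measure is not removable.
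\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A series of works has shown that the gradient of the single layer potential of an elliptic operator detects the geometry of a measure as well as the Riesz transform does. For H\"older continuous coefficients, Conde-Alonso, Mourgoglou and Tolsa \cite{CMT} treated measures with zero lower density, Prat, Puliatti and Tolsa \cite{PPT} solved the David--Semmes problem, and Puliatti \cite{Pu} obtained a quantitative rectifiability criterion for general Radon measures. These results were extended to coefficients with double Dini mean oscillation in \cite{MMPT}; see also \cite{MMP}.

For the Laplacian, the question behind much of this theory is the Painlev\'e problem: describe in geometric terms the compact sets which are removable for Lipschitz harmonic functions. Its planar counterpart for bounded analytic functions was solved by David \cite{Da} for sets of finite length and by Tolsa \cite{To} in general. In higher dimensions, sets of finite $\HH^n$-measure were treated by Nazarov, Tolsa and Volberg \cite{NToV}, and arbitrary compact sets by D\k{a}browski and Tolsa \cite{DT}, who built on a theorem of Volberg \cite{Vo}. In this paper we solve the Painlev\'e problem for real operators in divergence form, under an assumption on the coefficients which is optimal in the scale of moduli of continuity.

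Throughout, $n\geq 2$ and $A$ is a real, measurable, possibly non-symmetric $(n+1)\times(n+1)$ matrix on $\Rn$ such that, for some $\Lambda\geq1$,
\begin{equation}\label{ell}
\Lambda^{-1}|\xi|^2\leq A(x)\xi\cdot\xi\quad\text{and}\quad |A(x)\xi|\leq\Lambda|\xi|\qquad\text{for all }\xi\in\Rn\text{ and a.e. }x.
\end{equation}
We write $L_Au=-\Div(A\nabla u)$, in the sense of distributions. A compact set $E\subset\Rn$ is \textit{$L_A$-removable} if, for every open $U\supset E$, every locally Lipschitz function $u$ on $U$ with $L_Au=0$ in $U\setminus E$ satisfies $L_Au=0$ in $U$. The associated capacity is
\[
\kappa_A(E)\coloneqq\sup|\langle L_Au,1\rangle|,
\]
where the supremum runs over the Lipschitz functions $u$ on $\Rn$ which vanish at infinity and satisfy $\|\nabla u\|_\infty\leq1$ and $L_Au=0$ outside $E$. The \textit{Lipschitz harmonic capacity} $\kappa$ is defined in the same way with $A=Id$ and no condition at infinity. Subtracting an affine function shows that $\kappa_{Id}\leq\kappa\leq2\kappa_{Id}$.

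The geometry enters through the following quantities. For a Radon measure $\mu$, set
\[
\Theta_\mu(x,r)=\frac{\mu(B(x,r))}{r^n},\qquad
\beta_{\mu,2}(x,r)^2=\inf_L\frac1{r^n}\int_{B(x,r)}\Big(\frac{\dist(y,L)}r\Big)^2d\mu(y),
\]
where $L$ ranges over the hyperplanes. The \textit{Jones--Wolff potential} of $\mu$ is
\[
U_\mu(x)=\sup_{r>0}\Theta_\mu(x,r)+\Big(\int_0^\infty\beta_{\mu,2}(x,r)^2\,\Theta_\mu(x,r)\,\frac{dr}r\Big)^{1/2}.
\]
Let $A_B$ be the mean of $A$ on a ball $B$. We say that $A$ has \textit{Dini mean oscillation} if
\begin{equation}\label{dmo}
\int_0^1\omega_A(r)\,\frac{dr}r<\infty,\qquad\text{where}\quad\omega_A(r)\coloneqq\sup_{x\in\Rn}\fint_{B(x,r)}|A-A_{B(x,r)}|.
\end{equation}
This holds for Dini continuous matrices, and in particular for H\"older continuous ones. Our main result is the following.

\begin{theor}\label{thm_main}
Let $A$ satisfy \eqref{ell} and \eqref{dmo}, and let $E\subset\Rn$ be compact. The following conditions are equivalent:
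\begin{enumerate}
\item $E$ is not $L_A$-removable;
\item $\kappa_A(E)>0$;
\item $\kappa(E)>0$;
\item $E$ supports a non-zero Radon measure $\mu$ with $U_\mu\leq1$ on $E$.
\end{enumerate}
Moreover, if $\diam E\leq R$, then
\begin{equation}\label{comp}
\kappa_A(E)\approx\kappa(E)\approx\sup\big\{\mu(E):\supp\mu\subset E,\ U_\mu\leq1\text{ on }E\big\},
\end{equation}
with constants depending only on $n$, $\Lambda$, $\omega_A$ and $R$.
\end{theor}

The second comparison in \eqref{comp}, and with it the equivalence of (3) and (4), is \cite[Corollary 1.6]{DT}. Combining Theorem \ref{thm_main} with the properties of $\kappa$ proved in \cite{Vo}, \cite{DT} and \cite{NToV}, we get at once the next statement.

\begin{coroll}
Let $A$ satisfy \eqref{ell} and \eqref{dmo}. On the compact subsets of a fixed ball, $\kappa_A$ is countably semiadditive. The class of $L_A$-removable sets is invariant under bilipschitz maps of $\Rn$. A compact set with $\HH^n(E)<\infty$ is $L_A$-removable if and only if it is purely $n$-unrectifiable.
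\end{coroll}

The dependence on $R$ in \eqref{comp} is a feature shared by the results of \cite{PPT}, \cite{Pu} and \cite{MMPT}, and it is singled out as a difficulty in \cite{Pu}. Our method removes it for periodic matrices.

\begin{theor}\label{thm_per}
Let $A$ satisfy \eqref{ell} and \eqref{dmo}, and suppose that $A$ is $\mathbb Z^{n+1}$-periodic. Then
\[
\kappa_{A(\cdot/\ve)}(E)\approx\kappa(E)\qquad\text{for all compact }E\subset\Rn\text{ and all }\ve>0,
\]
with constants depending only on $n$, $\Lambda$ and $\omega_A$.
\end{theor}

One implication of Theorem \ref{thm_main} needs no continuity at all. Set
\[
\osc_A(x,r)\coloneqq\Big(\fint_{B(x,r)}|A-A_{B(x,r)}|^2\Big)^{1/2}.
\]

\begin{theor}\label{thm_meas}
Let $A$ satisfy \eqref{ell}, and let $E\subset\Rn$ be a compact set such that
\begin{equation}\label{ptdini}
\int_0^1\osc_A(x,r)\,\frac{dr}r<\infty\qquad\text{for }\HH^n\text{-a.e. }x\in E.
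\end{equation}
If $\kappa(E)=0$, then $E$ is $L_A$-removable.
\end{theor}

Condition \eqref{ptdini} holds for every $E$ if $A\in W^{s,p}_{\rm loc}$ with $0<s\leq1$ and $sp>1$ (see Remark \ref{rem_sob}). Finally, we show that the Dini condition cannot be relaxed. In particular, it cannot be replaced by the square Dini condition.

\begin{theor}\label{thm_sharp}
Let $\omega\colon[0,\infty)\to[0,\infty)$ be continuous, increasing and concave, with $\omega(0)=0$ and $\int_0^1\omega(r)\,dr/r=\infty$. There are a symmetric matrix $A$ with
\[
|A(x)-Id|\leq\tfrac12,\qquad|A(x)-A(y)|\leq\omega(|x-y|)\qquad\text{for all }x,y\in\Rn,
\]
and a purely $n$-unrectifiable compact set $E$ with $0<\HH^n(E)<\infty$ and $\kappa(E)=0$, such that $E$ is not $L_A$-removable.
\end{theor}

The closest earlier result is due to Molero, Mourgoglou, Puliatti and Tolsa \cite{MMPT}. They assume that $\int_0^1\omega_A(r)\log(1/r)\,dr/r<\infty$ and prove that, for compactly supported measures with growth of degree $n$, the gradient of the single layer potential is bounded on $L^2$ if and only if the Riesz transform is. From their work we take the idea of using \cite{DT} and a spherical harmonics expansion to absorb the error made in freezing the coefficients. Two further points have to be addressed here.

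The first is that $L_Au$ is only a distribution when $u$ is Lipschitz. In \cite{To} and \cite{Vo}, the passage from distributions to positive measures relies on an induction on scales and a local $Tb$ theorem. We use instead the obstacle problem, following the approach of Kilpel\"ainen and Zhong \cite{KZ} to the removable sets for H\"older continuous solutions.

The second is that the pointwise comparison of the gradient of the fundamental solution with a frozen kernel is not adequate under our assumptions. It costs a logarithm in the Dini condition. Moreover, in the periodic case the leading term at large scales contains the corrector matrix, which need not be invertible \cite{BMN}. So we never use such a comparison. We follow the \textit{averages} of the gradient of a potential from one scale to the next, and for this it is enough that $A\nabla v$ be close to $M\nabla v$ in a weak sense, for some constant matrix $M$. This treats Dini coefficients and homogenization in the same way.

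We stress the limits of the paper. The theorems of D\k{a}browski--Tolsa \cite{DT} and Girela-Sarri\'on \cite{Gi} are used as black boxes. The obstacle problem requires real scalar equations, and we prove nothing about complex coefficients or systems. We do not claim a converse to Theorem \ref{thm_meas}.

\subsection*{The structure of the work}
\textit{Section \ref{sec_prelim}} collects the results that we quote and a consequence of them for maximal singular integrals.

In \textit{Section \ref{sec_main}} we state the Main Lemma, which compares $\kappa_A$ and $\kappa$ for an abstract class of matrices, and we check that this class contains the matrices of Theorems \ref{thm_main} and \ref{thm_per}.

\textit{Section \ref{sec_obst}} contains the reduction to positive measures, and \textit{Section \ref{sec_frozen}} the freezing argument. The two inequalities of the Main Lemma are proved in \textit{Sections \ref{sec_upper} and \ref{sec_lower}}.

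\textit{Sections \ref{sec_meas} and \ref{sec_sharp}} contain the proofs of Theorems \ref{thm_meas} and \ref{thm_sharp}.

\section{Preliminaries and notation}\label{sec_prelim}

The notation $a\lesssim b$ means $a\leq Cb$, and $a\approx b$ means $a\lesssim b\lesssim a$. Unless otherwise stated, $C$ depends only on $n$, $\Lambda$ and a constant $C_0\geq1$ introduced below. Further dependence is shown by a subscript. We write $r_j\coloneqq2^{-j}$, and $r(B)$ for the radius of a ball $B$. We fix a radial function $0\leq\rho\in C_c^\infty(B(0,1))$ with integral $1$ and put $\rho_r=r^{-n-1}\rho(\cdot/r)$.

The letters $\mu$ and $\nu$ denote positive, finite, compactly supported measures. We write $\|\nu\|$ for the total mass and
\[
\theta(\nu)\coloneqq\sup_{x\in\Rn,\,r>0}\Theta_\nu(x,r).
\]
The elementary estimates
\begin{equation}\label{growth}
\int_{B(x,r)}\frac{d\nu(y)}{|x-y|^{n-1}}\lesssim r\,\theta(\nu),\qquad\int\frac{r\,d\nu(y)}{(|x-y|+r)^{n+1}}\lesssim\theta(\nu)
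\end{equation}
will often be used without mention.

\vspace{2mm}
\noindent{\bf Elliptic equations.}
For an open set $D\subset\Rn$, let $Y(D)$ be the completion of $C_c^\infty(D)$ in the norm $\|\nabla\cdot\|_{L^2}$. The fundamental solution of $L_A$ satisfies $0\leq\E(x,y)\lesssim|x-y|^{1-n}$; see \cite{HK}. We denote the single layer potential by $S\nu(x)=\int\E(x,y)\,d\nu(y)$. By \eqref{growth},
\begin{equation}\label{size}
0\leq S\nu\lesssim r\,\theta(\nu)\qquad\text{if $\nu$ is supported in a ball of radius }r.
\end{equation}
A function $u$ which competes in the definition of $\kappa_A(E)$ is $O(|x|^{1-n})$ at infinity by the maximum principle. Hence it belongs to $Y(\Rn)$, by Caccioppoli's inequality.

\vspace{2mm}
\noindent{\bf Singular integrals.}
Let $\K$ be the class of odd functions $H\in C^2(\Rn\setminus\{0\})$, homogeneous of degree $-n$, with $|\nabla^iH(z)|\leq|z|^{-n-i}$ for $i=0,1,2$. For a scalar or vector kernel $H$ we write
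\[
T_{H,r}\nu(x)=\int_{|x-y|>r}H(x-y)\,d\nu(y),\qquad T^*_{H,r}\nu(x)=\sup_{t\geq r}|T_{H,t}\nu(x)|.
\]
For the Riesz kernel $H(z)=z/|z|^{n+1}$ we write $\RR_r\nu=T_{H,r}\nu$ and $\RR_*\nu=\sup_{r>0}|\RR_r\nu|$. Sharp and smooth truncations are related by
\begin{equation}\label{smooth}
\big|\chi_{\{|z|>r\}}H(z)-H*\rho_r(z+h)\big|\lesssim\frac r{(|z|+r)^{n+1}}\qquad\text{for }H\in\K,\ |h|\leq r.
\end{equation}
The Jones--Wolff energy of $\nu$ is
\[
\mathcal J(\nu)=\iint_0^\infty\beta_{\nu,2}(x,r)^2\,\Theta_\nu(x,r)\,\frac{dr}r\,d\nu(x).
\]

\begin{theor}\label{thm_known}
Let $\theta(\nu)\leq\theta_0$, and let $E$ be compact.
\begin{enumerate}[label=\rm(\alph*)]
\item \cite[Theorem 1.1]{DT} If $\RR_*\nu\in L^1(\nu)$, then $\mathcal J(\nu)\lesssim_{\theta_0}\|{\rm p.v.}\,\RR\nu\|_{L^2(\nu)}^2+\|\nu\|$.
\item \cite[Main Lemma]{Gi} If $H\in\K$ and $r>0$, then $\|T_{H,r}\nu\|^2_{L^2(\nu)}\lesssim_{\theta_0}\mathcal J(\nu)+\|\nu\|$.
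\item \cite[Corollary 1.5]{DT} $\kappa(E)\approx\sup\{\|\mu\|:\supp\mu\subset E,\ \theta(\mu)\leq1,\ \mathcal J(\mu)\leq\|\mu\|\}$.
\item \cite{Vo}, \cite[Corollary 1.4]{DT} There is a measure $\mu$ on $E$ with $\theta(\mu)\leq1$ and $\|\mu\|\gtrsim\kappa(E)$ such that the operators $f\mapsto T_{H,r}(f\mu)$, for $H\in\K$ and $r>0$, have norm at most $C$ on $L^2(\mu)$.
\end{enumerate}
\end{theor}

\vspace{2mm}
\noindent{\bf Kernels with constant coefficients.}
Given $C_0\geq1$, let $\M$ be the compact convex set of symmetric matrices with eigenvalues in $[C_0^{-1},C_0]$. For $M\in\M$, the fundamental solution of $L_M$ and its gradient are
\[
\E^M(z)=\frac{c_n}{\sqrt{\det M}}\,|M^{-1/2}z|^{1-n},\qquad K^M\coloneqq\nabla\E^M.
\]
The next lemma says that a single truncation of any of the kernels $K^M$ controls the maximal truncations of all odd kernels.

\begin{lemm}\label{lem_control}
If $\theta(\nu)\leq1$, $M\in\M$, $H\in\K$ and $r>0$, then
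\[
\|T^*_{H,r}\nu\|_{L^2(\nu)}\lesssim\|T_{K^M,r}\nu\|_{L^2(\nu)}+\|\nu\|^{1/2}.
\]
\end{lemm}

\begin{proof}
The measure $\nu_r=\rho_r*\nu$ has bounded density and $\theta(\nu_r)\leq1$. By \eqref{smooth},
\[
\big|\|T_{H,r}\nu\|_{L^2(\nu)}-\|H*\nu_r\|_{L^2(\nu_r)}\big|\lesssim\|\nu\|^{1/2},
\]
and the same is true for $K^M$. Let $\tilde\nu$ be the image of $\nu_r$ under $M^{-1/2}$. This change of variables turns $K^M$ into the Riesz kernel multiplied by an invertible matrix, and $H$ into a bounded multiple of a kernel in $\K$. Parts (a) and (b) of Theorem \ref{thm_known}, applied to $\tilde\nu$, give
\[
\|T_{H,r}\nu\|_{L^2(\nu)}\lesssim\|T_{K^M,r}\nu\|_{L^2(\nu)}+\|\nu\|^{1/2}.
\]
The centered maximal operator $\mathsf M_\nu$ is bounded on $L^2(\nu)$, so it remains to prove the Cotlar-type inequality
\begin{equation}\label{cotlar}
T^*_{H,r}\nu(x)\lesssim1+\mathsf M_\nu(T_{H,r}\nu)(x)\qquad\text{for }x\in\supp\nu.
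\end{equation}
We recall the standard argument. Given $t\geq r$, let $s=4^it$, where $i\geq0$ is the least integer with $\nu(B(x,4s))\leq4^{n+1}\nu(B(x,s))$. The densities $\Theta_\nu(x,4^{i'}t)$ increase geometrically for $0\leq i'\leq i$, and so $|T_{H,t}\nu(x)-T_{H,4s}\nu(x)|\lesssim1$. Let $\nu'=\nu|_{B(x,4s)}$. For $y\in B(x,2s)$ we have
\[
|T_{H,r}(\nu-\nu')(y)-T_{H,4s}\nu(x)|\lesssim1.
\]
Take $\chi_{B(x,s)}\leq\phi\leq\chi_{B(x,2s)}$ with $\Lip(\phi)\leq1/s$. Since $H$ is odd,
\[
\Big|\int\phi\,T_{H,r}\nu'\,d\nu\Big|\leq\iint\frac{|\phi(y)-\phi(z)|}{|y-z|^n}\,d\nu'(y)\,d\nu'(z)\lesssim\nu(B(x,4s))\lesssim\int\phi\,d\nu.
\]
Hence $T_{H,t}\nu(x)$ differs by $O(1)$ from the mean of $T_{H,r}\nu$ with respect to $\phi\nu$, and \eqref{cotlar} follows.
\end{proof}

\begin{coroll}\label{cor_crit}
Let $\mu$ be supported on $E$, with $\theta(\mu)\leq1$. If $\|\RR_{r_k}\mu\|^2_{L^2(\mu)}\leq a\|\mu\|$ for all large $k$, then $\kappa(E)\gtrsim_a\|\mu\|$.
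\end{coroll}

\begin{proof}
Lemma \ref{lem_control} with $M=Id$ and monotone convergence give $\|\RR_*\mu\|^2_{L^2(\mu)}\lesssim_a\|\mu\|$. Then $\mathcal J(\mu)\lesssim_a\|\mu\|$ by Theorem \ref{thm_known}(a). Since $\mathcal J$ is homogeneous of degree $3$, we can apply Theorem \ref{thm_known}(c) to a small multiple of $\mu$.
\end{proof}

Let $(H_m)_{m\geq1}$ be the kernels $Y_m(z/|z|)|z|^{-n}$, where $(Y_m)$ is an orthogonal basis of the odd spherical harmonics, ordered by degree. We normalize each $H_m$ to be the largest multiple which belongs to $\K$. The coefficients of a smooth function on the sphere decay faster than any power of $m$. So, for $M\neq M'$ in $\M$, each component of $K^M$ and of $(K^M-K^{M'})/|M-M'|$ has the form
\begin{equation}\label{sph}
\sum_{m\geq1}c_mH_m\qquad\text{with }|c_m|\lesssim m^{-4}.
\end{equation}

We also need mollifiers adapted to $M$. Put $\eta=\rho_{1/C_0}$ and
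\[
\eta_j^M(z)\coloneqq\frac{\eta(M^{-1/2}z/r_j)}{r_j^{n+1}\sqrt{\det M}},\qquad
\zeta_j^M\coloneqq(\eta^M_{j+1}-\eta_j^M)*\E^M,\qquad G_j^M\coloneqq\eta_j^M*K^M.
\]
The function $\eta_j^M$ has integral $1$ and compact support in $B(0,r_j)$, and $\|\eta_j^M-\eta_j^{M'}\|_{L^1}\lesssim|M-M'|$. By the mean value property, $G_j^M=K^M$ outside $B(0,r_j)$ and $\zeta^M_j\in C_c^\infty(B(0,r_j))$. We set
\[
\Psi_j^M\coloneqq\nabla\zeta_j^M=G_{j+1}^M-G_j^M.
\]
The kernels $G_j^M$ and $\Psi_j^M$ are odd and jointly smooth in $(z,M)$, and $G_j^M=r_j^{-n}G_0^M(\cdot/r_j)$. Define
\[
\Gamma_k\nu\coloneqq\theta(\nu)+\sum_{m\geq1}m^{-4}\,T^*_{H_m,r_k}\nu.
\]
Using \eqref{sph} outside $B(0,r_j)$ and the trivial size bounds inside, we get
\begin{equation}\label{Gbound}
|G_j^M*\nu|\lesssim\Gamma_k\nu,\qquad|(G_j^M-G_j^{M'})*\nu|\lesssim|M-M'|\,\Gamma_k\nu
\end{equation}
for all $j\leq k$ and $M,M'\in\M$.

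\section{The Main Lemma}\label{sec_main}

We isolate the two properties of the operator that the comparison of capacities requires.

\begin{defin}
A matrix $A$ satisfying \eqref{ell} is \textit{$C_0$-admissible} if the following conditions hold.
\begin{enumerate}[label=(H\arabic*)]
\item If $r(B)\leq1$ and $L_Ah=0$ in $2B$, then $\|\nabla h\|_{L^\infty(B)}\leq C_0\,r(B)^{-1}\osc_{2B}h$.
\item There are Borel maps $M_j\colon\Rn\to\M$ and numbers $\omega_j\geq0$, for $j\geq0$, with $\sum_j\omega_j\leq C_0$, such that
\begin{equation}\label{H2a}
|M_{j+1}(x)-M_j(x)|\leq\omega_j,\qquad|M_j(y)-M_j(x)|\leq\omega_j\quad\text{if }|x-y|\leq r_j,
\end{equation}
and
\begin{equation}\label{H2b}
\Big|\int\big(A(y)-M_j(x)\big)\nabla v(y)\cdot\nabla\varphi(y)\,dy\Big|\leq\omega_j\,r_j^{n+2}\,\|\nabla^2\varphi\|_\infty\|\nabla v\|_\infty
\end{equation}
for all $x\in\Rn$, all $\varphi\in C_c^\infty(B(x,r_j))$ and all Lipschitz functions $v$ on $\Rn$ with $L_Av\geq0$.
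\end{enumerate}
\end{defin}

\begin{lemm}[Main Lemma]\label{lem_main}
If $A$ is $C_0$-admissible, then $\kappa_A(E)\approx\kappa(E)$ for every compact set $E\subset B(0,1)$, with constants depending only on $n$, $\Lambda$ and $C_0$.
\end{lemm}

Observe that (H1) and the size estimate for $\E$ imply
\begin{equation}\label{gradE}
|\nabla_x\E(x,y)|\lesssim|x-y|^{-n}+|x-y|^{1-n}.
\end{equation}

\begin{lemm}\label{lem_adm}
Let $A$ satisfy \eqref{ell} and \eqref{dmo}. Then $A$ is $C_0$-admissible for some $C_0=C_0(n,\Lambda,\omega_A)$. If $A$ is also $\mathbb Z^{n+1}$-periodic, the same holds for $A_\ve\coloneqq A(\cdot/\ve)$, with $C_0$ independent of $\ve\in(0,1]$.
\end{lemm}

\begin{proof}
In this proof the constants may depend on $\omega_A$. Condition (H1) follows from the interior gradient estimate of Dong and Kim \cite[Theorem 1.5 and its proof]{DK} and Caccioppoli's inequality. For (H2), let $M_j(x)$ be the symmetric part of $A_{B(x,r_j)}$, and let $\omega_j=C\omega_A(2r_j)$. A constant antisymmetric matrix contributes nothing to the integral in \eqref{H2b}, so \eqref{H2a} and \eqref{H2b} hold. Since $\omega_A(r)\lesssim\omega_A(t)$ for $r\leq t\leq2r$, the series $\sum_j\omega_j$ converges.

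Suppose now that $A$ is periodic. The large-scale Lipschitz estimate of Avellaneda and Lin (\cite{AL}; see also \cite[Chapter 4]{Sh}) states that
\[
\fint_{B(x,t)}|\nabla h|^2\lesssim\fint_{B(x,r)}|\nabla h|^2\qquad\text{if }\ve\leq t\leq r\text{ and }L_{A_\ve}h=0\text{ in }B(x,r).
\]
Together with the estimate of Dong and Kim at scales below $\ve$, it gives (H1).

For $r_j<\ve$ we define $M_j$ by averaging $A_\ve$ as above, and we take $\omega_j=C\omega_A(2r_j/\ve)$. For $r_j\geq\ve$ we let $M_j$ be the symmetric part of the homogenized matrix $\widehat A$, and we take $\omega_j=C\ve/r_j$. Then $\sum_j\omega_j\lesssim1$ and \eqref{H2a} holds. It remains to check \eqref{H2b} when $r_j\geq\ve$.

Let $\chi^i$ be the periodic correctors of $A^T$. They are Lipschitz, by \cite{DK}. The periodic fields
\[
b^i=A^T(e_i+\nabla\chi^i)-\widehat A^{\,T}e_i
\]
are bounded and divergence free, and they have mean zero. Hence $b^i_p=\partial_q\sigma^i_{qp}$, where $\sigma^i_{qp}=\partial_q\Delta^{-1}b_p^i-\partial_p\Delta^{-1}b^i_q$ is bounded and antisymmetric in $(q,p)$. Here repeated indices are summed and $\Delta^{-1}$ acts on the torus. Let $v,\varphi$ be as in (H2), and test the positive measure $\tau=L_{A_\ve}v$ against the function $\psi=\ve\chi^i(\cdot/\ve)\partial_i\varphi$. We obtain
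\[
\int(A_\ve-\widehat A)\nabla v\cdot\nabla\varphi=\int\partial_i\varphi\;b^i(\cdot/\ve)\cdot\nabla v+\ve\int\chi^i(\cdot/\ve)A_\ve\nabla v\cdot\nabla\partial_i\varphi-\int\psi\,d\tau.
\]
By antisymmetry, the first term on the right equals $-\ve\int\sigma^i_{qp}(\cdot/\ve)\,\partial_pv\,\partial_q\partial_i\varphi$. Also, testing $\tau$ against a cutoff function gives $\tau(B(x,r_j))\lesssim r_j^n\|\nabla v\|_\infty$. So each of the three terms is at most $C\ve\,r_j^{n+1}\|\nabla^2\varphi\|_\infty\|\nabla v\|_\infty$, as required.
\end{proof}

\section{The reduction to positive measures}\label{sec_obst}

The following lemma uses only \eqref{ell}. The argument for its parts (a) and (b) is that of \cite{KZ}, with H\"older exponent $1$.

\begin{lemm}\label{lem_obst}
Let $D$ be a bounded open set or $\Rn$, and let $E\subset D$ be compact. Let $u$ be $1$-Lipschitz on $D$, with $\nabla u\in L^2(D)$ and $L_Au=0$ in $D\setminus E$. There is a continuous function $v\geq u$, with $v-u\in Y(D)$, which has the following properties.
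\begin{enumerate}[label=\rm(\alph*)]
\item $\mu\coloneqq L_Av$ is a positive measure supported on $E\cap\{v=u\}$.
\item If $v(x)=u(x)$ and $B(x,16r)\subset D$, then
\[
\sup_{B(x,4r)}|v-v(x)|\lesssim r,\qquad\fint_{B(x,2r)}|\nabla v|^2\lesssim1,\qquad\mu(B(x,r))\lesssim r^n.
\]
\item If $D=\Rn$, then $\|\mu\|\geq\langle L_Au,1\rangle$.
\item If $L_Au\neq0$, then the measure associated with $u$ or the one associated with $-u$ is non-zero.
\end{enumerate}
\end{lemm}

\begin{proof}
By the Lions--Stampacchia theorem, there is $0\leq w\in Y(D)$ such that
\[
\int A\nabla(u+w)\cdot\nabla(w'-w)\geq0\qquad\text{for all }0\leq w'\in Y(D).
\]
Let $v=u+w$. Then $L_Av\geq0$, $v$ is continuous, and $L_Av=0$ in $\{v>u\}$; see \cite[Theorem 3.67]{HKM}. On each component of $D\setminus E$, $w$ is a non-negative supersolution, so it is either positive or identically zero. In both cases $L_Av=0$ there. This proves (a).

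For (b), the function $z=v-u(x)+16r$ is a non-negative supersolution in $B(x,16r)$, and $z(x)=16r$. By the weak Harnack inequality \cite[Theorem 8.18]{GTr}, we have $\fint_{B(x,8r)}z^p\lesssim r^p$ for some $p>1$. At the points of $B(x,16r)$ where $z>32r$ we have $v>u$, so $(z-32r)_+$ is a subsolution. The local maximum principle \cite[Theorem 8.17]{GTr} then gives $z\lesssim r$ on $B(x,4r)$, which is the first estimate. The second is Caccioppoli's inequality for the non-negative subsolution $\sup_{B(x,4r)}v-v$. The third follows by testing $\mu$ against a cutoff function.

For (c), let $\phi\in Y(\Rn)$ be the capacitary potential, with respect to $L_{A^T}$, of a closed ball whose interior contains $E$. Then $\phi=1$ near $E$ and $L_{A^T}\phi\geq0$. Since $L_Aw$ is supported on $E$ and $w\geq0$,
\[
\|\mu\|-\langle L_Au,1\rangle=\int A\nabla w\cdot\nabla\phi=\int A^T\nabla\phi\cdot\nabla w\geq0.
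\]

For (d), let $w_\pm$ correspond to $\pm u$. If both measures vanish, then $w_++w_-\in Y(D)$ is a solution, so it is zero. Hence $w_+=0$ and $L_Au=0$.
\end{proof}

\begin{lemm}\label{lem_pos}
Let $A$ satisfy \eqref{ell} and {\rm(H1)}, and let $E$ be compact.
\begin{enumerate}[label=\rm(\alph*)]
\item $E$ is $L_A$-removable if and only if $\kappa_A(E)=0$.
\item If $E\subset B(0,1)$, there is a measure $\mu$ on $E$ with $\theta(\mu)\leq1$, $\|\nabla S\mu\|_\infty\leq1$ and $\|\mu\|\gtrsim\kappa_A(E)$.
\end{enumerate}
\end{lemm}

\begin{proof}
We begin with (b). Take $u$ as in the definition of $\kappa_A(E)$ with $\langle L_Au,1\rangle\geq\kappa_A(E)/2$, and apply Lemma \ref{lem_obst} with $D=\Rn$. Then $\|\mu\|\geq\kappa_A(E)/2$ and $\theta(\mu)\lesssim1$. Since $v\in Y(\Rn)$, we have $v=S\mu$, and so $0\leq v\lesssim1$ by \eqref{size}.

Almost everywhere on $\{v=u\}$ we have $|\nabla v|=|\nabla u|\leq1$. Let $x$ be a point at distance $t>0$ from this set. If $t\leq2$, then $v$ is a solution in $B(x,t)$, with oscillation $O(t)$ by Lemma \ref{lem_obst}(b). If $t>2$, then $v$ is a solution in $B(x,2)$ with oscillation $O(1)$. In both cases (H1) gives $|\nabla v|\lesssim1$ near $x$. Dividing $\mu$ by a constant proves (b).

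In (a), it is clear that $\kappa_A(E)=0$ if $E$ is removable. If $E$ is not removable, we apply Lemma \ref{lem_obst}(d) in a small bounded neighborhood $D$ of $E$, and get $v$ with $\mu=L_Av\neq0$. The argument above shows that $v$ is locally Lipschitz in $D$. By (H1), so is the solution $S\mu-v$. Away from $E$ we use \eqref{gradE}. Thus $S\mu$ is Lipschitz on $\Rn$, and $\kappa_A(E)>0$.
\end{proof}

\section{The frozen operator}\label{sec_frozen}

Given Borel maps $M_j\colon\Rn\to\M$ and integers $l<k$, we define
\[
F_{l,k}\nu(x)\coloneqq\sum_{l\leq j<k}\big(\Psi_j^{M_j(x)}*\nu\big)(x).
\]
This is a truncated gradient of a single layer potential in which the matrix is frozen separately at each point and each scale. It governs the evolution of the averaged gradients
\[
g_j(x)\coloneqq\big(\eta_j^{M_j(x)}*\nabla v\big)(x)
\]
of a potential $v$.

\begin{lemm}\label{lem_freeze}
Let $v\in W^{1,2}(B(x,r_j))$ satisfy $L_Av=\mu$, and let $M\in\M$. For $1\leq i\leq n+1$, put $\varphi_i(y)=(\partial_i\zeta_j^M)(x-y)$. Then
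\begin{equation}\label{ident}
\big((\eta^M_{j+1}-\eta^M_j)*\partial_iv\big)(x)=\big(\partial_i\zeta_j^M*\mu\big)(x)-\int(A-M)\nabla v\cdot\nabla\varphi_i.
\end{equation}
Consequently, if $A$ satisfies {\rm(H2)} and $v$ is Lipschitz on $\Rn$ with $L_Av=\mu$, then
\begin{equation}\label{ode}
|g_k-g_l-F_{l,k}\mu|\lesssim\|\nabla v\|_\infty\sum_{l\leq j<k}\omega_j\qquad\text{on }\Rn,\text{ for }0\leq l<k.
\end{equation}
\end{lemm}

\begin{proof}
Since $L_M\zeta_j^M=\eta_{j+1}^M-\eta_j^M$, the left hand side of \eqref{ident} equals $\int v\,L_M\varphi_i=\int M\nabla v\cdot\nabla\varphi_i$. The first term on the right equals $\int\varphi_i\,d\mu=\int A\nabla v\cdot\nabla\varphi_i$. This proves \eqref{ident}.

Now take $M=M_j(x)$. As $\|\nabla^2\varphi_i\|_\infty\lesssim r_j^{-n-2}$, the last term of \eqref{ident} is $O(\omega_j\|\nabla v\|_\infty)$ by \eqref{H2b}. Replacing $\eta_{j+1}^{M_j(x)}$ by $\eta_{j+1}^{M_{j+1}(x)}$ produces an error of the same size, by \eqref{H2a}. Summing over $j$ gives \eqref{ode}.
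\end{proof}

To compare $F_{l,k}$ with a convolution operator, we sum by parts. With $M_j=M_j(x)$, and all the convolutions evaluated at $x$,
\begin{equation}\label{parts}
F_{l,k}\nu(x)=G_k^{M_k}*\nu-G_l^{M_l}*\nu-\sum_{l\leq j<k}\big(G_{j+1}^{M_{j+1}}-G_{j+1}^{M_j}\big)*\nu.
\end{equation}
Only the total variation of the sequence $(M_j)$ enters the estimate of the last sum. This is why a single Dini condition suffices.

\begin{lemm}\label{lem_unfreeze}
There is $\ve_0=\ve_0(n,C_0)>0$ with the following property. Let $\nu$ be supported in a closed ball of radius $r_l$, with $\theta(\nu)\leq1$. Suppose that, for some $M\in\M$ and $k>l$,
\begin{equation}\label{smallvar}
|M_l(x)-M|+\sum_{l\leq j<k}|M_{j+1}(x)-M_j(x)|\leq\ve_0\qquad\text{for }\nu\text{-a.e. }x.
\end{equation}
Then
\[
\|\RR_{r_k}\nu\|_{L^2(\nu)}\lesssim\|F_{l,k}\nu\|_{L^2(\nu)}+\|\nu\|^{1/2}.
\]
\end{lemm}

\begin{proof}
Let $X=\|T_{K^M,r_k}\nu\|_{L^2(\nu)}+\|\nu\|^{1/2}$, which is finite. Lemma \ref{lem_control} gives
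\[
\|\Gamma_k\nu\|_{L^2(\nu)}+\|\RR_{r_k}\nu\|_{L^2(\nu)}\lesssim X.
\]
We have $|G_l^{M_l}*\nu|\lesssim r_l^{-n}\|\nu\|\lesssim1$ and $|G_k^M*\nu-T_{K^M,r_k}\nu|\lesssim1$. Moreover, $|M_k-M|\leq\ve_0$ holds $\nu$-a.e. So \eqref{parts} and \eqref{Gbound} yield
\[
|T_{K^M,r_k}\nu|\leq|F_{l,k}\nu|+C+C\ve_0\,\Gamma_k\nu\qquad\nu\text{-a.e.}
\]
Therefore $X\leq\|F_{l,k}\nu\|_{L^2(\nu)}+C\|\nu\|^{1/2}+C\ve_0X$. The last term can be absorbed if $\ve_0$ is small.
\end{proof}

\begin{rem}\label{rem_blocks}
If $\sum_{j\geq0}\omega_j\leq C_0$ and $\ve>0$, the non-negative integers can be split into at most $2C_0/\ve+1$ intervals, each of which either is a single point or satisfies $\sum\omega_j\leq\ve$. Indeed, take a maximal (possibly empty) initial interval with sum at most $\ve$, then the next integer, and repeat. The last interval is infinite and has sum at most $\ve$.
\end{rem}

\section{The upper bound for the capacity}\label{sec_upper}

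Let $A$ and $E$ be as in the Main Lemma. In this section we prove that $\kappa_A(E)\lesssim\kappa(E)$.

Take the measure $\mu$ of Lemma \ref{lem_pos}(b), and let $v=S\mu$. Since $|g_j|\leq\|\nabla v\|_\infty\leq1$, the estimate \eqref{ode} gives
\begin{equation}\label{Fbounded}
|F_{l,k}\mu|\lesssim1\qquad\text{on }\Rn,\text{ for all }0\leq l<k.
\end{equation}
By Corollary \ref{cor_crit}, it suffices to show that $\|\RR_{r_k}\mu\|^2_{L^2(\mu)}\lesssim\|\mu\|$ for all $k\geq0$. We have $|\RR_1\mu|\lesssim1$, and $|\RR_{r_{j+1}}\mu-\RR_{r_j}\mu|\lesssim1$ for each $j$. So, by Remark \ref{rem_blocks}, we only need to prove that
\begin{equation}\label{block}
\|\RR_{r_k}\mu-\RR_{r_l}\mu\|^2_{L^2(\mu)}\lesssim\|\mu\|\qquad\text{whenever }l<k\text{ and }\sum_{l\leq j<k}\omega_j\leq\frac{\ve_0}2.
\end{equation}

Let $B=B(x_B,r_l)$. Take $\chi_{\frac12B}\leq\phi\leq\chi_B$ with $\Lip(\phi)\leq2/r_l$, and set $\nu=\phi\mu$. The kernel $\Psi_j^M$ is supported in $B(0,r_j)$ and is bounded by $Cr_j^{-n}$. Hence
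\[
|F_{l,k}\nu-\phi\,F_{l,k}\mu|\lesssim\sum_{j\geq l}\frac{r_j}{r_l}\lesssim1,
\]
and $|F_{l,k}\nu|\lesssim1$ by \eqref{Fbounded}. By \eqref{H2a}, the condition \eqref{smallvar} holds on $B$ with $M=M_l(x_B)$. Lemma \ref{lem_unfreeze} then gives $\|\RR_{r_k}\nu\|^2_{L^2(\nu)}\lesssim\mu(B)$. On $\frac14B$, the functions $\RR_{r_k}\nu$ and $\RR_{r_k}\mu-\RR_{r_l}\mu$ differ by $O(1)$. Thus
\[
\int_{\frac14B}|\RR_{r_k}\mu-\RR_{r_l}\mu|^2\,d\mu\lesssim\mu(B).
\]
We obtain \eqref{block} by summing over a family of balls $B$ with bounded overlap such that the balls $\frac14B$ cover $\Rn$.

\section{The lower bound and the conclusion of the proof}\label{sec_lower}

Let $A$ and $E$ be as in the Main Lemma. To prove that $\kappa_A(E)\gtrsim\kappa(E)$, we first find a measure on $E$ for which all the operators with constant coefficients have Lipschitz potentials. Then we show that its $L_A$-potential is Lipschitz too. Set
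\[
\|\nu\|_\#\coloneqq\theta(\nu)+\sup_{m\geq1}\ \sup_{r>0}\ \sup_{x\in\Rn}\ m^{-2}|T_{H_m,r}\nu(x)|.
\]

\subsection{The choice of the measure}
We use the duality argument of Davie and \O ksendal \cite{DO}, for countably many kernels at once.

\begin{lemm}\label{lem_dual}
There is a measure $\nu$ on $E$ with $\|\nu\|_\#\lesssim1$ and $\|\nu\|\gtrsim\kappa(E)$.
\end{lemm}

\begin{proof}
We may assume that $\kappa(E)>0$. Let $\mu$ be as in Theorem \ref{thm_known}(d), and fix $r>0$. By the weak type estimate for non-doubling measures \cite[Theorem 2.16]{Tobook} and \eqref{smooth},
\[
\mu\big(\{|H_m*\rho_r*\lambda|>t\}\big)\leq C_1\|\lambda\|/t
\]
for all $m\geq1$, all $t>0$ and all finite signed measures $\lambda$.

Let $\mathcal A$ be the set of functions $0\leq h\leq1$ with $\int h\,d\mu\geq\|\mu\|/2$. It is convex and weak-$*$ compact in $L^\infty(\mu)$. Let $(\lambda_m)$ be a finite sequence of signed measures with $\sum_m\|\lambda_m\|\leq1$, and put
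\[
f=\sum_mm^{-2}H_m*\rho_r*\lambda_m,\qquad t=2C_1/\|\mu\|.
\]
Since $\sum_mm^{-2}<2$, we have $\mu(\{|f|>2t\})\leq\sum_mC_1\|\lambda_m\|/t\leq\|\mu\|/2$. So $h=\chi_{\{|f|\leq2t\}}$ belongs to $\mathcal A$, and
\[
\sum_mm^{-2}\int H_m*\rho_r*(h\mu)\,d\lambda_m=-\int hf\,d\mu\leq4C_1.
\]
The left hand side is bilinear in $h$ and $(\lambda_m)$, and weak-$*$ continuous in $h$. By the minimax theorem, a single $h_r\in\mathcal A$ satisfies this inequality for all $(\lambda_m)$. That is,
\[
\|H_m*\rho_r*(h_r\mu)\|_\infty\leq4C_1m^2\qquad\text{for all }m.
\]
Let $h$ be a weak-$*$ limit of $h_r$ along a sequence $r\to0$, and let $\nu=h\mu$. Passing to the limit in the sense of distributions, we get $|H_m*\nu|\leq4C_1m^2$ Lebesgue-a.e. Convolving with $\rho_r$ and using \eqref{smooth}, we conclude that $\|\nu\|_\#\lesssim1$.
\end{proof}

\subsection{The Lipschitz estimate for the potential}
We record two properties of $\|\cdot\|_\#$. First, $\Gamma_k\nu\lesssim\|\nu\|_\#$. So \eqref{parts}, \eqref{Gbound} and \eqref{H2a} give
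\begin{equation}\label{Fsharp}
|F_{l,k}\nu|\lesssim\|\nu\|_\#\qquad\text{for all }0\leq l<k.
\end{equation}
Second, if $0\leq\phi\leq1$ vanishes outside a ball $B$ of radius $s$, and $\Lip(\phi)\lesssim1/s$, then
\begin{equation}\label{cutoff}
\|\phi\nu\|_\#\lesssim\|\nu\|_\#.
\end{equation}
Indeed, if $x\notin2B$ or $r\geq3s$, the size of the kernel gives $|T_{H_m,r}(\phi\nu)(x)|\lesssim\theta(\nu)$. Otherwise $T_{H_m,r}(\phi\nu)(x)$ differs from $\phi(x)\big(T_{H_m,r}\nu(x)-T_{H_m,3s}\nu(x)\big)$ by $O(\theta(\nu))$, because of \eqref{growth}.

\begin{lemm}\label{lem_lip}
If $\nu$ has bounded density and is supported in $B(0,2)$, then $\|\nabla S\nu\|_\infty\lesssim\|\nu\|_\#$.
\end{lemm}

\begin{proof}
Let $N(s)\in[0,\infty]$ be the supremum of $\|\nabla S\nu\|_\infty$ over the measures $\nu$ with bounded density, supported in a ball of radius $s$, and such that $\|\nu\|_\#\leq1$. By \eqref{cutoff} and a partition of unity,
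\begin{equation}\label{doubling}
N(2s)\lesssim N(s).
\end{equation}
We claim that, for a small constant $\ve=\ve(n,\Lambda,C_0)>0$ and $0\leq l<k$,
\begin{align}
\sum_{j\geq l}\omega_j\leq\ve&\quad\Longrightarrow\quad N(r_l)\lesssim1,\label{base}\\
\sum_{l\leq j<k}\omega_j\leq\ve&\quad\Longrightarrow\quad N(r_l)\lesssim1+N(r_k).\label{step}
\end{align}
By Remark \ref{rem_blocks}, a bounded number of applications of \eqref{doubling}, \eqref{base} and \eqref{step} gives $N(2)\lesssim1$, which is the lemma.

Let $\nu$ compete in the definition of $N(r_l)$. Put $v=S\nu$ and $G=\|\nabla v\|_\infty$. Since $\nu$ has bounded density, $G$ is finite by \eqref{gradE}. By \eqref{size} we have $0\leq v\lesssim r_l$, and an integration by parts gives $|g_l|\lesssim1$. Hence, by \eqref{ode} and \eqref{Fsharp},
\begin{equation}\label{gk}
|g_k|\leq C+C\ve G\quad\text{on }\Rn,\qquad\text{whenever }\sum_{l\leq j<k}\omega_j\leq\ve.
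\end{equation}
Here and below, $C$ does not depend on $\ve$. Under the hypothesis of \eqref{base}, we let $k\to\infty$ at the Lebesgue points of $\nabla v$. We get $G\leq C+C\ve G$, and \eqref{base} follows.

To prove \eqref{step}, let $s=r_k/\ve$. If $2s>r_l$, it is enough to use \eqref{doubling}. Assume that $2s\leq r_l$. Fix $x\in\Rn$ and put $M=M_k(x)$. Passing through the level $l$ in \eqref{H2a}, we see that $|M_k(y)-M|\leq3\ve$ for $y\in B(x,2s)$. So \eqref{gk} implies that $|\nabla(\eta_k^M*v)|\leq C+C\ve G$ on $B(x,2s)$. Since $|v-\eta_k^M*v|\leq r_kG=\ve sG$, it follows that
\[
\osc_{B(x,2s)}v\leq Cs(1+\ve G).
\]
Take $\chi_{B(x,2s)}\leq\phi\leq\chi_{B(x,3s)}$ with $\Lip(\phi)\leq1/s$, and let $w=S(\phi\nu)$. By \eqref{cutoff} and \eqref{doubling}, we have $\|\nabla w\|_\infty\leq C_\ve N(r_k)$. The function $v-w$ is a solution in $B(x,2s)$, so (H1) gives
\[
\|\nabla v\|_{L^\infty(B(x,s))}\leq C+C\ve G+C_\ve N(r_k).
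\]
We take the supremum over $x$ and fix $\ve$ so small that $C\ve\leq1/2$. This proves \eqref{step}.
\end{proof}

Let $\nu$ be the measure of Lemma \ref{lem_dual}. Since $\|\cdot\|_\#$ is convex and invariant under translations, $\|\rho_r*\nu\|_\#\lesssim1$. By Lemma \ref{lem_lip}, the functions $S(\rho_r*\nu)$, for $0<r<1$, are uniformly Lipschitz. They are also uniformly $O(|x|^{1-n})$ at infinity. A locally uniform limit $u$ along a sequence $r\to0$ vanishes at infinity and satisfies $\|\nabla u\|_\infty\lesssim1$ and $L_Au=\nu$. Thus $\kappa_A(E)\gtrsim\|\nu\|\gtrsim\kappa(E)$, and the proof of the Main Lemma is complete.

\subsection{The proofs of Theorems \ref{thm_main} and \ref{thm_per}}
For $x_0\in\Rn$ and $t>0$, let $A'=A(x_0+t\,\cdot)$ and $E'=(E-x_0)/t$. Then
\[
\kappa_{A'}(E')=t^{-n}\kappa_A(E),\qquad\kappa(E')=t^{-n}\kappa(E).
\]
In Theorem \ref{thm_main}, take $x_0\in E$ and $t=2R$. By Lemma \ref{lem_adm} the matrix $A'$ is admissible, and the Main Lemma gives the first comparison in \eqref{comp}. The second one is \cite[Corollary 1.6]{DT}. So (2), (3) and (4) are equivalent. Finally, (1) is equivalent to (2) by Lemma \ref{lem_pos}(a).

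In Theorem \ref{thm_per}, we rescale $A(\cdot/\ve)$ with $x_0=0$ and with $t\geq\ve$ so large that $E\subset B(0,t)$. The rescaled matrix is $A_{\ve/t}$, which is admissible with a uniform constant by Lemma \ref{lem_adm}. The Main Lemma applies again.\qed

\section{Measurable coefficients}\label{sec_meas}

In this section we prove Theorem \ref{thm_meas}. Since \eqref{ptdini} is not uniform, we have to pass to a subset. For this we use the following consequence of the $Tb$ theorem of Nazarov, Treil and Volberg for suppressed kernels (\cite{NTrV}, \cite{Vo}; see also \cite[Chapter 5 and Theorem 8.13]{Tobook}).

\begin{theor}\label{thm_tb}
Let $\mathsf k(x,y)=-\mathsf k(y,x)$ satisfy $|\mathsf k(x,y)|\lesssim|x-y|^{-n}$ and $|\nabla\mathsf k(x,y)|\lesssim|x-y|^{-n-1}$. Write $\mathsf k_r\nu(x)=\int_{|x-y|>r}\mathsf k(x,y)\,d\nu(y)$. Suppose that $\mu\neq0$, that $\theta(\mu)<\infty$, and that $\sup_{r>0}|\mathsf k_r\mu|<\infty$ holds $\mu$-a.e. Then there is a set $Z$ with $\mu(Z)>0$ such that the operators $f\mapsto\mathsf k_r(f\mu|_Z)$ are bounded on $L^2(\mu|_Z)$, uniformly in $r$.
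\end{theor}

\begin{proof}[Proof of Theorem \ref{thm_meas}]
Suppose that $E$ is not $L_A$-removable. Lemma \ref{lem_obst} provides a function $v$, defined in a neighborhood of $E$, such that $\mu=L_Av$ is a non-zero measure on $E$. After multiplying $v$ by a constant, we have $\theta(\mu)\leq1$ and, for some $l_0$,
\begin{equation}\label{energy}
\fint_{B(x,r_j)}|\nabla v|^2\leq1\qquad\text{for all }x\in\supp\mu\text{ and }j\geq l_0.
\end{equation}
Let $M_j=\rho_{r_j}*\frac12(A+A^T)$, which takes values in $\M$ if $C_0=\Lambda$. Let $a_j(x)=\osc_A(x,2r_j)$. Then $|\nabla M_j|\lesssim1/r_j$, and
\begin{equation}\label{aj}
|M_{j+1}(x)-M_j(x)|+\sup_{|y-x|\leq r_j}|M_j(y)-M_j(x)|\lesssim a_j(x).
\end{equation}
The measure $\mu$ vanishes on $\HH^n$-null sets, so \eqref{ptdini} implies that $a(x)\coloneqq\sum_{j\geq l_0}a_j(x)$ is finite $\mu$-a.e.

We apply \eqref{ident} with $x\in\supp\mu$ and $M=M_j(x)$. The antisymmetric part of $A_{B(x,2r_j)}$ does not contribute to the last term of \eqref{ident}. So this term is $O(a_j(x))$, by the Cauchy--Schwarz inequality and \eqref{energy}. Also $|g_j(x)|\lesssim1$. Arguing as for \eqref{ode}, we get
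\begin{equation}\label{Fa}
\sup_{k>l_0}|F_{l_0,k}\mu(x)|\lesssim1+a(x)\qquad\text{for }x\in\supp\mu.
\end{equation}

Consider the kernel
\[
\mathsf k(x,y)\coloneqq\frac12\sum_{j\geq l_0}\big(\Psi_j^{M_j(x)}+\Psi_j^{M_j(y)}\big)(x-y).
\]
It is antisymmetric. Only the terms with $r_j>|x-y|$ are non-zero, so it satisfies the kernel bounds of Theorem \ref{thm_tb}. By \eqref{aj}, for any measure $\nu\leq\mu$ and any $k>l_0$,
\begin{equation}\label{kF}
|\mathsf k_{r_k}\nu(x)-F_{l_0,k}\nu(x)|\lesssim1+a(x).
\end{equation}
From \eqref{Fa} and \eqref{kF} we deduce that $\sup_r|\mathsf k_r\mu|<\infty$ holds $\mu$-a.e.

Let $Z$ be the set given by Theorem \ref{thm_tb}. By Egorov's theorem, we may shrink it so that it is compact, $a$ is bounded on $Z$, and the series $\sum_ja_j$ converges uniformly on $Z$. Fix $l\geq l_0$ large and $x_0\in\supp(\mu|_Z)$, and let $\nu=\mu|_{Z\cap B(x_0,r_l)}$. By \eqref{aj}, the condition \eqref{smallvar} holds with $M=M_l(x_0)$ for all $k>l$. By \eqref{kF} and the choice of $Z$, the norms $\|F_{l,k}\nu\|_{L^2(\nu)}$ are bounded uniformly in $k$. Lemma \ref{lem_unfreeze} and Corollary \ref{cor_crit} now give $\kappa(E)>0$.
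\end{proof}

\begin{rem}\label{rem_sob}
Suppose that $A\in W^{s,p}_{\rm loc}$ with $0<s\leq1$ and $sp>1$. By the Poincar\'e inequality, there is a locally finite measure $m$ such that
\[
\fint_B|A-A_B|^p\lesssim_{s,p}r(B)^{sp-n-1}\,m(B)\qquad\text{if }r(B)\leq1.
\]
For $\HH^n$-a.e. $x$ we have $m(B(x,r))=O(r^n)$ as $r\to0$. Since $A$ is bounded, at these points $\osc_A(x,r)$ decays like a positive power of $r$. So \eqref{ptdini} holds for every compact set $E$.
\end{rem}

\section{The sharpness of the Dini condition}\label{sec_sharp}

In this section we prove Theorem \ref{thm_sharp}. As in the work of David and Mayboroda \cite{DM}, we construct the solution first and the matrix afterwards. The gradient of the Newtonian potential of a Cantor measure changes by a bounded amount each time the density returns to $1$. If the Dini integral diverges, these changes can be cancelled, a little at each scale, while the density is low.

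\vspace{2mm}
\noindent{\bf The Cantor set.}
Let $\ve_k=\omega(4^{-k})/\omega(1)$, so that $\ve_k\leq1$ and $\sum_k\ve_k=\infty$. Split the positive integers into consecutive blocks of lengths $2N_1,2N_2,\dots$, with $N_i\to\infty$, so that the sum of $\ve_k$ over each block is at least $6$. Put $\theta_0=1$. Let $\theta_k=2^{-1/2}\theta_{k-1}$ in the first half of each block, and $\theta_k=2^{1/2}\theta_{k-1}$ in the second half. The sum of $\theta_k$ over a block is less than $6$, and so
\begin{equation}\label{budget}
\sum_{j=l}^k(\theta_j-\ve_j)\leq12\qquad\text{for all }1\leq l\leq k.
\end{equation}
Define $\ell_k$ by $2^{-(n+1)k}=\theta_k\ell_k^n$. Then $\frac14\leq\ell_k/\ell_{k-1}\leq2^{-1-\frac1{2n}}$. Let $\mathcal D_0=\{Q_0\}$, where $Q_0=[0,1]^{n+1}$. We obtain $\mathcal D_k$ by taking, in each cube of $\mathcal D_{k-1}$, the $2^{n+1}$ corner cubes of side length $\ell_k$. Let
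\[
E=\bigcap_{k\geq0}\ \bigcup_{Q\in\mathcal D_k}Q,
\]
and let $\mu$ be the probability measure on $E$ which gives equal mass to the cubes of each generation.

We have $\theta_k\leq1$, with equality infinitely often. So $\theta(\mu)\lesssim1$ and $0<\HH^n(E)<\infty$. By translation invariance, $\HH^n|_E$ is a multiple of $\mu$. Since $\liminf_k\theta_k=0$, the lower $n$-density of $E$ vanishes everywhere. Hence $E$ is purely $n$-unrectifiable, and $\kappa(E)=0$ by \cite{NToV}.

For $Q\in\mathcal D_k$, let $x_Q$ be its center. Let $V_Q$ be the closed cube and $U_Q$ the open cube, both centered at $x_Q$, with side lengths $(1+c)\ell_k$ and $(1+2c)\ell_k$ respectively. For a small $c=c(n)>0$, the cubes $U_Q$ of generation $k$ are at mutual distance $\gtrsim\ell_k$, and $U_{Q'}\subset V_Q$ if $Q'$ is a child of $Q$. In particular, the shells $U_Q\setminus V_Q$ of all generations are pairwise disjoint.

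\vspace{2mm}
\noindent{\bf The correction of the potential.}
Let $u_0=\E^{Id}*\mu$, and let $f_Q=\big(K^{Id}*\mu|_{E\setminus Q}\big)(x_Q)$. For $Q\in\mathcal D_k$ and $x\in U_Q$,
\begin{equation}\label{far}
\big|\big(K^{Id}*\mu|_{E\setminus Q}\big)(x)-f_Q\big|\lesssim\sum_{j<k}\theta_j\frac{\ell_k}{\ell_j}\leq\theta_k\sum_{j<k}2^{-(k-j)/2}\lesssim\theta_k.
\end{equation}
It follows that $|f_{Q'}-f_Q|\leq C_2\theta_{k+1}$ for each child $Q'$ of $Q$.

We now choose vectors $a_Q$ so as to keep $z_Q\coloneqq f_Q+\sum_{P\supset Q}a_P$ bounded; the sum runs over $Q$ and its ancestors. Put $a_{Q_0}=0$, so that $z_{Q_0}=0$. If $Q'\in\mathcal D_{k+1}$ is a child of $Q$, let $z'=z_Q+f_{Q'}-f_Q$. Let $a_{Q'}$ be the vector with direction opposite to $z'$ and length $\min(|z'|,C_2\ve_{k+1})$. Then
\[
|z_{Q'}|\leq\big(|z_Q|+C_2(\theta_{k+1}-\ve_{k+1})\big)_+,
\]
and \eqref{budget} gives
\begin{equation}\label{zQ}
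|z_Q|\leq12C_2,\qquad|a_Q|\leq C_2\ve_k\qquad\text{for all }Q\in\mathcal D_k\text{ and }k\geq0.
\end{equation}

Take $\phi_Q\in C_c^\infty(U_Q)$, equal to $1$ in a neighborhood of $V_Q$, with $|\nabla^i\phi_Q|\lesssim\ell_k^{-i}$ for $i\leq2$. With $y=x-x_Q$ and $a=a_Q$, define a function $w_Q$ and a vector field $Z_Q$ by
\[
w_Q=\phi_Q\;a\cdot y,\qquad(Z_Q)_i=\frac1n\sum_{j=1}^{n+1}\partial_j\big(\phi_Q\,(a_iy_j-a_jy_i)\big).
\]
Then $\Div Z_Q=0$, and $Z_Q=\nabla w_Q=a_Q$ near $V_Q$. For a small $\delta>0$, set
\[
u=x_1+\delta\Big(u_0+\sum_Qw_Q\Big),\qquad J=e_1+\delta\Big(\nabla u_0+\sum_QZ_Q\Big).
\]
The sum of the volumes of all the cubes $U_Q$ is finite. So the first series converges uniformly and in $W^{1,1}$, and the second one converges in $L^1$. Hence $-\Div J=\delta\mu$.

Let $x\in U_{Q_0}\setminus E$, and let $Q\in\mathcal D_k$ be the smallest cube with $x\in U_Q$. Then $\dist(x,E)\approx\ell_k$, and $\nabla u_0(x)=f_Q+O(1)$ by \eqref{far}. Also $\sum_P\nabla w_P(x)=\sum_{P\supset Q}a_P+O(1)$. By \eqref{zQ},
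\[
|\nabla u(x)-e_1|\lesssim\delta.
\]
The same estimate is clear outside $U_{Q_0}$. As $E$ has zero Lebesgue measure, $u$ is Lipschitz on $\Rn$. For small $\delta$ we also have $|\nabla u|\geq1/2$ outside $E$.

\vspace{2mm}
\noindent{\bf The matrix.}
Write $p=\nabla u$ and $D_Q=\delta(Z_Q-\nabla w_Q)$. The field $D_Q$ has compact support in $U_Q\setminus V_Q$, and $J=p+\sum_QD_Q$. Define
\[
A=Id+\sum_QA_Q,\qquad A_Q=\frac{D_Q\otimes p+p\otimes D_Q}{|p|^2}-\frac{D_Q\cdot p}{|p|^4}\;p\otimes p.
\]
This matrix is symmetric, and $A\nabla u=J$ because $A_Qp=D_Q$. Therefore $L_Au=\delta\mu$, and $E$ is not $L_A$-removable.

It remains to estimate the modulus of continuity of $A$. On the shell of $Q\in\mathcal D_k$ we have $|\nabla p|\lesssim1/\ell_k$, and so $|A_Q|+\ell_k|\nabla A_Q|\lesssim\delta\ve_k$. Since $\ell_k\geq4^{-k}$ and $\omega$ is increasing and concave,
\[
|A_Q(x)-A_Q(x')|\lesssim\frac\delta{\omega(1)}\,\omega(\ell_k)\min\Big(1,\frac{|x-x'|}{\ell_k}\Big)\leq\frac\delta{\omega(1)}\,\omega(|x-x'|).
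\]
The matrices $A_Q$ have disjoint supports, so at most two of them contribute to $A(x)-A(x')$. Also $|A-Id|\lesssim\delta$. Choosing $\delta$ small enough completes the proof of Theorem \ref{thm_sharp}.\qed

\begin{thebibliography}{MMPT}

\bibitem[AL]{AL} M. Avellaneda and F.-H. Lin, \textit{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987), 803--847.

\bibitem[BMN]{BMN} M. Briane, G. W. Milton and V. Nesi, \textit{Change of sign of the corrector's determinant for homogenization in three-dimensional conductivity}, Arch. Ration. Mech. Anal. 173 (2004), 133--150.

\bibitem[CMT]{CMT} J. M. Conde-Alonso, M. Mourgoglou and X. Tolsa, \textit{Failure of $L^2$ boundedness of gradients of single layer potentials for measures with zero low density}, Math. Ann. 373 (2019), 253--285.

\bibitem[DT]{DT} D. D\k{a}browski and X. Tolsa, \textit{The measures with $L^2$-bounded Riesz transform and the Painlev\'e problem}, arXiv:2402.08615.

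\bibitem[Da]{Da} G. David, \textit{Unrectifiable $1$-sets have vanishing analytic capacity}, Rev. Mat. Iberoamericana 14 (1998), 369--479.

\bibitem[DM]{DM} G. David and S. Mayboroda, \textit{Good elliptic operators on Cantor sets}, Adv. Math. 383 (2021), 107687.

\bibitem[D\O]{DO} A. M. Davie and B. \O ksendal, \textit{Analytic capacity and differentiability properties of finely harmonic functions}, Acta Math. 149 (1982), 127--152.

\bibitem[DK]{DK} H. Dong and S. Kim, \textit{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators}, Comm. Partial Differential Equations 42 (2017), 417--435.

\bibitem[GT]{GTr} D. Gilbarg and N. S. Trudinger, \textit{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[Gi]{Gi} D. Girela-Sarri\'on, \textit{Geometric conditions for the $L^2$-boundedness of singular integral operators with odd kernels with respect to measures with polynomial growth in $\mathbb R^d$}, J. Anal. Math. 137 (2019), 339--372.

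\bibitem[HKM]{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \textit{Nonlinear potential theory of degenerate elliptic equations}, Oxford University Press, 1993.

\bibitem[HK]{HK} S. Hofmann and S. Kim, \textit{The Green function estimates for strongly elliptic systems of second order}, Manuscripta Math. 124 (2007), 139--172.

\bibitem[KZ]{KZ} T. Kilpel\"ainen and X. Zhong, \textit{Removable sets for continuous solutions of quasilinear elliptic equations}, Proc. Amer. Math. Soc. 130 (2002), 1681--1688.

\bibitem[MMP]{MMP} A. Merlo, M. Mourgoglou and C. Puliatti, \textit{Layer potentials for elliptic operators with DMO-type coefficients: big pieces $Tb$ theorem, quantitative rectifiability, and free boundary problems}, arXiv:2505.23478.

\bibitem[MMPT]{MMPT} A. Molero, M. Mourgoglou, C. Puliatti and X. Tolsa, \textit{$L^2$-boundedness of gradients of single layer potentials for elliptic operators with coefficients of Dini mean oscillation-type}, arXiv:2112.07332.

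\bibitem[NToV]{NToV} F. Nazarov, X. Tolsa and A. Volberg, \textit{The Riesz transform, rectifiability, and removability for Lipschitz harmonic functions}, Publ. Mat. 58 (2014), 517--532.

\bibitem[NTrV]{NTrV} F. Nazarov, S. Treil and A. Volberg, \textit{The $Tb$-theorem on non-homogeneous spaces that proves a conjecture of Vitushkin}, arXiv:1401.2479.

\bibitem[PPT]{PPT} L. Prat, C. Puliatti and X. Tolsa, \textit{$L^2$-boundedness of gradients of single-layer potentials and uniform rectifiability}, Anal. PDE 14 (2021), 717--791.

\bibitem[Pu]{Pu} C. Puliatti, \textit{Gradient of the single layer potential and quantitative rectifiability for general Radon measures}, arXiv:1911.04421.

\bibitem[Sh]{Sh} Z. Shen, \textit{Periodic homogenization of elliptic systems}, Birkh\"auser, 2018.

\bibitem[To1]{To} X. Tolsa, \textit{Painlev\'e's problem and the semiadditivity of analytic capacity}, Acta Math. 190 (2003), 105--149.

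\bibitem[To2]{Tobook} X. Tolsa, \textit{Analytic capacity, the Cauchy transform, and non-homogeneous Calder\'on--Zygmund theory}, Progress in Mathematics 307, Birkh\"auser, 2014.

\bibitem[Vo]{Vo} A. Volberg, \textit{Calder\'on--Zygmund capacities and operators on nonhomogeneous spaces}, CBMS Regional Conference Series in Mathematics 100, Amer. Math. Soc., 2003.

\end{thebibliography}

\end{document}
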